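# A short proof that sub-logistic damping prevents blow-up in the planar Keller–Segel system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xiang proved that damping of order $u^2/\ln u$ prevents blow-up in the two-dimensional minimal Keller–Segel system, provided the damping coefficient is large or the mass is small. We give a short proof that treats the parabolic–elliptic and fully parabolic cases together and needs neither proviso. One functional bounds $\|u\|_{L^3}$ directly. The proof uses no entropy estimate, logarithmic interpolation inequality, Moser iteration or boundedness criterion. It also covers weaker damping, such as $u^2/(\ln u\,\ln\ln u)$.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded smooth domain, and let $\tau\ge0$, $\chi>0$ and $2<r<\infty$. We consider

$$
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+f(u), & x\in\Omega,\ t>0,\\
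\tau v_t=\Delta v-v+u, & x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=0, & x\in\partial\Omega,\ t>0,\\
u(\cdot,0)=u_0,\quad \tau v(\cdot,0)=\tau v_0 .
\end{cases}\tag{1}
$$

Throughout, $f$ is locally Lipschitz on $[0,\infty)$ with $f(0)\ge0$. The data satisfy $0\le u_0\in C(\overline\Omega)$ and, if $\tau>0$, $0\le v_0\in W^{1,r}(\Omega)$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

**Theorem 1.** *Suppose that*

$$
\mu:=\liminf_{s\to\infty}\Bigl(-f(s)\,\frac{\ln s}{s^2}\Bigr)\in(0,\infty].\tag{2}
$$

*Then (1) has a unique global nonnegative classical solution, and*

$$
\sup_{t>0}\bigl(\|u(t)\|_\infty+\|v(t)\|_{W^{1,r}}\bigr)<\infty,
\qquad
\sup_{t\ge\sigma}\|v(t)\|_{W^{1,\infty}}<\infty\quad\text{for every }\sigma>0 .
$$

### Previous results

For logistic sources, boundedness in the plane goes back to Osaki, Tsujikawa, Yagi and Mimura [10] and, for $\tau=0$, to Tello and Winkler [11].

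Xiang [14, Theorem 1.1] proved Theorem 1 under the additional hypothesis

$$
(\chi-\mu)^+M<\frac1{2C_{GN}^4},\qquad
M=\|u_0\|_1+|\Omega|\inf_{\eta>0}\frac{\sup_{s>0}\,(f(s)+\eta s)}{\eta},\tag{3}
$$

where $C_{GN}$ is a Gagliardo–Nirenberg constant. Condition (3) is the union of the cases (B1)–(B3) of that theorem. After the mass bound, the proof in [14] has four stages:

1. It bounds the entropy $\int u\ln u$, using (3).
2. It inserts this bound into a logarithmic Gagliardo–Nirenberg inequality.
3. It bounds $\|u\|_2$, separately for $\tau=0$ and $\tau>0$. The second case needs either an energy estimate involving $\nabla\Delta v$, or one for $\int|\nabla v|^4$ with a boundary term.
4. It invokes the $L^{n/2+}$ boundedness criterion.

The entropy estimate and logarithmic interpolation also underlie later work on related sub-logistic systems, such as [15] and [8].

For $\tau=0$ and $f(s)=\alpha s-\beta s^2/\ln(e+s)$ with $\beta>0$, Le [7] removed (3). That proof bounds $\int u\ln\ln(e+u)$, applies an interpolation inequality related to Cao's equi-integrability criterion [3], and ends with Moser iteration.

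For the logistic source, Jin and Xiang [6] gave a proof without an entropy estimate. It starts from the bound on $\int_t^{t+1}\!\int_\Omega u^2$ supplied by the mass identity. Under (2), the mass identity does not supply that bound.

### What is new

The main contribution is the proof. We show that

$$
E=\ln\Bigl(\ln\bigl(e+\|u\|_3^3\bigr)+K_1\tau\|v\|_{H^1}^2\Bigr)+K_2\int_\Omega u
$$

satisfies $E'\le C-cE$ for suitable positive constants. This replaces stages 1–3 above, for all $\tau\ge0$ at once. Since $3>2$, stage 4 reduces to one application of Duhamel's formula to each equation.

The idea is to split $\int u^2$ at the time-dependent level $u=\|u\|_3^3$. The dangerous term in $E'$ then becomes a multiple of the rate at which the damping removes mass, and the term $K_2\int u$ cancels it. Since $K_2$ may be as large as we like, no smallness condition arises.

Theorem 1 therefore contains Xiang's theorem in full and shows that (3) is unnecessary. Theorem 2 in Section 4 extends it to some sources with $\mu=0$. To my knowledge, the removal of (3) for $\tau>0$ and Theorem 2 are both new.

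Some ingredients are borrowed. Step 2 below is the $L^2$ computation of [6], carried out in $L^3$. Step 5 is a standard semigroup argument, as in [5, 6]. Cutting at a level set by a higher norm, so as to lose only a logarithm, is in the spirit of Brezis–Gallouet [2] and Beale–Kato–Majda [1].

## 2. Three standard facts

The letters $C$ and $c$ denote positive constants that may change from line to line. They may depend on $\Omega,\tau,\chi,r,f,u_0,v_0$, but never on time. Integrals without a stated domain are over $\Omega$.

We use only the following three facts. None of them involves the damping, and all hold for $f\equiv0$, where blow-up can occur.

**(I) Local existence.** Problem (1) has a unique nonnegative maximal classical solution

$$
u,v\in C(\overline\Omega\times[0,T))\cap C^{2,1}(\overline\Omega\times(0,T)),\qquad v\in L^\infty_{\rm loc}([0,T);W^{1,r}(\Omega)).
$$

If $T<\infty$, then $\|u(t)\|_\infty+\|v(t)\|_{W^{1,r}}$ is unbounded on $(0,T)$. This is the usual contraction argument; see [13, Lemma 1.1], [5] and, for $\tau=0$, [11].

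**(II) Ladyzhenskaya's inequality** (see [4, 9]). There is $c_\Omega>0$ such that

$$
\|w\|_4^2\le c_\Omega\|w\|_2\|w\|_{H^1}\quad\text{for } w\in H^1(\Omega),\qquad\text{where }\|w\|_{H^1}^2=\|w\|_2^2+\|\nabla w\|_2^2 .
$$

**(III) Heat semigroup estimates** [12, Lemma 1.3]. Let $A=1-\Delta$ with Neumann boundary conditions, and let $S(t)=e^{-tA}$. Then $S(t)$ preserves order, $S(t)1=e^{-t}$, and $\|S(t)\varphi\|_{W^{1,r}}\le C\|\varphi\|_{W^{1,r}}$. Moreover,

$$
\|\nabla^jS(t)\varphi\|_p\le C\bigl(1+t^{-\frac j2-\frac1q+\frac1p}\bigr)e^{-t}\|\varphi\|_q
\qquad(j=0,1,\quad 1\le q\le p\le\infty).
$$

In particular, with the decreasing integrable function $k(t)=C(1+t^{-5/6})e^{-t}$,

$$
\|S(t)\varphi\|_2\le k(t)\|\varphi\|_1,\qquad
\|S(t)\varphi\|_{W^{1,\infty}}\le k(t)\|\varphi\|_3,\qquad
\|S(t)\nabla\!\cdot F\|_\infty\le k(t)\|F\|_3 .\tag{4}
$$

The last estimate is for $F\in C^1(\overline\Omega;\mathbb R^2)$ with $F\cdot\nu=0$ on $\partial\Omega$. It is dual to the case $j=1$, $q=1$, $p=3/2$.

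## 3. Proof of Theorem 1

Let $(u,v)$ be the solution from (I). Write the equations as

$$
u_t+Au=-\chi\nabla\cdot(u\nabla v)+g(u),\qquad \tau v_t+Av=u,\qquad\text{where } g(s)=s+f(s).
$$

Fix $b\in(0,\mu)$. By (2) and the continuity of $f$, there is $a>0$ such that

$$
g(s)\le a-\frac{b\,s^2}{\ln(e+s)}\qquad(s\ge0).\tag{5}
$$

For $0<t<T$ put

$$
m=\int u,\qquad D=\int\frac{u^2}{\ln(e+u)},\qquad y=\int u^3,\qquad \ell=\ln(e+y),\qquad h=\|v\|_{H^1}^2=\int v\,Av .
$$

### Step 1. The mass

Integrating the first equation and using (5) gives

$$
m'+m+bD\le a|\Omega|.\tag{6}
$$

Hence $m\le C$. The second equation gives

$$
v(t)=S(t/\tau)v_0+\int_0^{t/\tau}S(s)\,u(t-\tau s)\,ds .\tag{7}
$$

For $\tau=0$ we omit the first term and read $t/\tau=\infty$, so that (7) says $v=A^{-1}u$.

The first term of (7) is bounded in $W^{1,r}$ by (III). The second is bounded in $L^2$ by (4) and $m\le C$. Thus $\|v\|_2\le C$, and the Cauchy–Schwarz inequality gives

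$$
h\le C\|Av\|_2 .\tag{8}
$$

### Step 2. Test the first equation with $3u^2$

With $w=u^{3/2}$, so that $\|w\|_2^2=y$, integration by parts gives

$$
y'+\tfrac83\|\nabla w\|_2^2+3\|w\|_2^2=-2\chi\int w^2\Delta v+3\int u^2g(u).
$$

Since $v\ge0$, we have $-\Delta v\le Av$. Put $\kappa=\chi^2c_\Omega^2$. By (II) and Young's inequality,

$$
-2\chi\int w^2\Delta v\le2\chi\|w\|_4^2\|Av\|_2\le\|w\|_{H^1}^2+\kappa\,y\,\|Av\|_2^2 .
$$

By (5), $3s^2g(s)\le C-s^{7/2}$ for all $s\ge0$. By Hölder's inequality, $\int u^{7/2}\ge c\,y^{7/6}$. Therefore

$$
y'\le\kappa\,y\,\|Av\|_2^2+C-c\,y^{7/6}.
$$

Divide by $e+y$. Powers dominate logarithms, so $c\,y^{7/6}/(e+y)\ge\ell^2-C$. We obtain

$$
\ell'+\ell^2\le\kappa\|Av\|_2^2+C .\tag{9}
$$

### Step 3. Test the second equation with $2Av$

Green's formula gives $h(t)-h(s)=\int\bigl(v(t)-v(s)\bigr)A\bigl(v(t)+v(s)\bigr)$, so $h'=2\int v_tAv$. Hence

$$
\tau h'+2\|Av\|_2^2=2\int u\,Av\le\int u^2+\|Av\|_2^2 .
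$$

Now split $\int u^2$ at the level $u=y$. Where $u\le y$ we have $\ln(e+u)\le\ell$, and where $u>y$ we have $u^2\le u^3/y$. Thus

$$
\int u^2\le\ell D+1,\tag{10}
$$

which is also trivially true if $y=0$. Consequently

$$
\tau h'+\|Av\|_2^2\le\ell D+1 .\tag{11}
$$

### Step 4. The cancellation

Let $z=\ell+2\kappa\tau h$, so that $z\ge\ell\ge1$. Adding $2\kappa$ times (11) to (9) gives

$$
z'+\ell^2+\kappa\|Av\|_2^2\le2\kappa\,\ell D+C .
$$

By (8), $\ell^2+\kappa\|Av\|_2^2\ge cz^2$. So

$$
z'\le2\kappa\,zD+C-cz^2 .\tag{12}
$$

Define

$$
E=\ln z+\frac{2\kappa}{b}\,m .
$$

By (12) and (6),

$$
E'\le\bigl(2\kappa D+C-cz\bigr)+\Bigl(\frac{2\kappa a|\Omega|}{b}-2\kappa D\Bigr)\le C-cz .
$$

Since $m\le C$, we have $E\le z+C$, and hence $E'\le C-cE$. By (I), $E$ is bounded near $t=0$. It follows that $E$ is bounded on $(0,T)$. As $\ln\ln(e+y)\le E$, we conclude that

$$
\sup_{0<t<T}\|u(t)\|_3<\infty .\tag{13}
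$$

### Step 5. From $L^3$ to $L^\infty$

By (4) and (13), the integral in (7) is bounded in $W^{1,\infty}$. When $\tau>0$, the remaining term $S(t/\tau)v_0$ is bounded in $W^{1,r}$, and for $t\ge\sigma>0$ its $W^{1,\infty}$ norm is at most $k(\sigma/\tau)\|v_0\|_3$. Thus

$$
\sup_{0<t<T}\|v(t)\|_{W^{1,r}}<\infty,\qquad\sup_{\sigma\le t<T}\|v(t)\|_{W^{1,\infty}}<\infty\quad(0<\sigma<T).\tag{14}
$$

Fix $t_0\in(0,T)$. By (I), $u$ is bounded on $\overline\Omega\times[0,t_0]$. For $t_0<t<T$, Duhamel's formula reads

$$
u(t)=S(t-t_0)u(t_0)+\int_{t_0}^tS(t-s)\bigl[g(u)-\chi\nabla\cdot(u\nabla v)\bigr](s)\,ds .
$$

Using $g\le a$, order preservation and (4), we get

$$
0\le u(t)\le\|u(t_0)\|_\infty+a+\chi\Bigl(\int_0^\infty k(s)\,ds\Bigr)\sup_{t_0\le s<T}\|u(s)\|_3\|\nabla v(s)\|_\infty .
$$

The right side is finite by (13) and (14), and it does not depend on $t$. So $\|u(t)\|_\infty+\|v(t)\|_{W^{1,r}}$ is bounded on $(0,T)$, and (I) gives $T=\infty$. Together with (14), this proves Theorem 1. $\qquad\blacksquare$

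## 4. Weaker damping

The same proof works under an Osgood-type condition.

**Theorem 2.** *Let $\omega:[1,\infty)\to(0,\infty)$ be continuous and nondecreasing, with*

$$
\int_1^\infty\frac{d\zeta}{\omega(\zeta)}=\infty\qquad\text{and}\qquad\omega(\zeta)=o(\zeta^2)\ \text{ as }\zeta\to\infty .
$$

*Then Theorem 1 remains true with (2) replaced by*

$$
\liminf_{s\to\infty}\Bigl(-f(s)\,\frac{\omega(\ln(e+s))}{s^2}\Bigr)>0 .
$$

*Proof.* Since $\omega(\ln(e+s))\le C\ln^2(e+s)$, there are $a,b>0$ such that, for all $s\ge0$,

$$
g(s)\le a-\frac{b\,s^2}{\omega(\ln(e+s))}\qquad\text{and}\qquad 3s^2g(s)\le C-s^{7/2}.
$$

Redefine $D=\int u^2/\omega(\ln(e+u))$. Steps 1 and 2 are unchanged. As $\omega$ is nondecreasing, (10) becomes $\int u^2\le\omega(\ell)D+1$, and (12) becomes

$$
z'\le2\kappa\,\omega(z)D+C-cz^2 .
$$

Put $G(z)=\int_1^z d\zeta/\omega(\zeta)$ and $E=G(z)+\frac{2\kappa}{b}m$. The terms containing $D$ cancel as before. Since $\omega(z)\ge\omega(1)>0$, we get

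$$
E'\le C-c\,\frac{z^2}{\omega(z)} .
$$

The right side is negative once $z$ exceeds some constant $z_*\ge1$. Hence $E'<0$ whenever $E>G(z_*)+\frac{2\kappa}{b}\sup_{(0,T)} m$. Since $E$ is bounded near $t=0$, it is bounded on $(0,T)$. Because $G(z)\to\infty$ as $z\to\infty$, the function $z$ is bounded too. This gives (13), and Step 5 is unchanged. $\qquad\blacksquare$

For example, $\omega(\zeta)=\zeta\ln(e+\zeta)$ gives global bounded solutions, for every $\tau\ge0$ and data of any size, when

$$
f(s)=\alpha s-\frac{\beta s^2}{\ln(e+s)\,\ln\bigl(e+\ln(e+s)\bigr)},\qquad\alpha\in\mathbb R,\ \beta>0 .
$$

This source has $\mu=0$, so it is not covered by [14] or [7].
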